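\documentclass[a4paper]{article}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{amsthm}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\let\ge\geqslant
\let\le\leqslant
\let\phi\varphi
\def\gp#1{\left\langle#1\right\rangle}

\newtheorem*{RT Theorem}{Roman'kov--Timoshenko Theorem {\rm\cite{RT19}}}
\newtheorem*{Main Theorem}{Main Theorem}
\newtheorem{Problem}{Problem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}

\title{Verbally closed subgroups and retracts\\ of free solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Roman'kov and Timoshenko asked whether finitely generated verbally closed
subgroups of free solvable groups are retracts, and whether this holds at
least for subgroups whose image in the abelianisation has rank two. We answer
the first question in the negative and the second in the affirmative.
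\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

Let $l$ be a positive integer. Following \cite{RT19}, we say that a subgroup
$H$ is \emph{$l$-verbally closed} in a group $G$ if a system
$$
\{w_1(x_1,x_2,\dots)=h_1,\ \dots,\ w_l(x_1,x_2,\dots)=h_l\},
$$
with coefficient-free words $w_i$ and with $h_i\in H$, is solvable in $H$
whenever it is solvable in $G$. For $l=1$, these are the \emph{verbally closed}
subgroups of Myasnikov and Roman'kov \cite{MR14}. The subgroups that have this
property for all $l$ are precisely the \emph{algebraically closed} ones.
Obvious examples are the \emph{retracts}, i.e. the subgroups $H$ for which some
homomorphism $G\to H$ is the identity on $H$.

Often there are no other examples. In free groups \cite{MR14} and in free
nilpotent groups \cite{RKh13} of finite rank, every verbally closed subgroup
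is a retract. Klyachko and Mazhuga \cite{KM18} showed that free groups are even
\emph{strongly verbally closed} (the term is from \cite{Mazh18}): they are
algebraically closed in every group in which they are verbally closed.
Bogopolski \cite{Bog22} extended this to acylindrically hyperbolic groups
without nontrivial finite normal subgroups.

For free solvable groups, only partial results were available. By the
\emph{abelian rank} of a subgroup $H$ of $G$ we mean the minimal number of
generators of $HG'/G'$.

\begin{RT Theorem}
A finitely generated verbally closed subgroup $H$ of a free solvable group $G$
of finite rank $r$ is a retract in each of the following cases:
\begin{itemize}
\item the abelian rank of $H$ is $0$, $1$, or $r$;
\item $H$ is generated by two elements;
\item $G$ is metabelian, and $H$ is $l$-verbally closed and has abelian rank
$l+1$.
\end{itemize}
\end{RT Theorem}

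The same paper poses two problems, which, to our knowledge, have remained open.

\begin{Problem}
Is every finitely generated verbally closed subgroup of a free solvable group
of finite rank a retract?
\end{Problem}

\begin{Problem}
In a free solvable group of finite rank and derived length at least three, is
every verbally closed subgroup of abelian rank two a retract?
\end{Problem}

We solve both problems, as well as their analogues for any number of equations.

\goodbreak

\begin{Main Theorem}
Let $G$ be a free solvable group of finite rank $r$ and derived length $d$, and
let $l$ be a positive integer. Then
\begin{enumerate}
\item[\rm1)]
every $l$-verbally closed subgroup of $G$ of abelian rank at most $l+1$ is a
retract of~$G$;
\item[\rm2)]
if $d\ge2$, the image in $G/G^{(d-1)}$ of every verbally closed subgroup of $G$
is a retract of~$G/G^{(d-1)}$;
\item[\rm3)]
if $d=2$ and $r\ge4l+7$, then $G$ contains an $l$-verbally closed subgroup of
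abelian rank $l+2$ which is not a retract; this subgroup is free metabelian of
rank $l+2$.
\end{enumerate}
{\rm(In 1) and 2), the subgroups are not assumed to be finitely generated.)}
\end{Main Theorem}

\noindent
For $l=1$, assertion 1) gives a positive answer to Problem 2. Assertion 3)
gives a negative answer to Problem 1: the free metabelian group of rank eleven
has a three-generated verbally closed subgroup which is not a retract.
By assertion 1), the subgroup in assertion 3) is not $(l+1)$-verbally closed.
So the theorem of Klyachko and Mazhuga on free groups has no metabelian
counterpart.

\begin{Corollary}
Free metabelian groups of finite rank at least three are not strongly verbally
closed.
\end{Corollary}

Section 2 describes the subgroup from assertion 3) and states what we do not
know. The theorem is proved in Section 3. For assertions 1) and 2), we adapt
the idea of \cite{KM18}. There, many elements are packed into one value of a
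Lee word \cite{Lee02} after being raised to powers lying in a finite-index
subgroup, and are then recovered from the uniqueness of roots. In our situation
one element cannot retain all the information, since a non-abelian free
solvable group of rank $r$ has test rank $r-1$ \cite{Tim06}. However, it can
retain one element of $G^{(d-1)}$ together with any finite number of elements
of $G/G^{(d-1)}$ (Lemma~\ref{LemPack}). The words we use for this are a variant
of those in \cite{Tim06} and \cite[Lemma 4]{RT19}, which are built from factors
of the form $1-g^m$.

Our notation is as follows. We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$.
The terms of the derived series of $G$ are $G^{(0)}=G$, $G^{(1)}=G'$, and so
on. The free solvable group of rank $r$ and derived length $d$ is
$F_r/F_r^{(d)}$, where $F_r$ is free of rank $r$. An abelian normal subgroup
$N$ of $G$ is a right $\Z[G/N]$-module under conjugation, and $c^\alpha$ is the
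result of applying $\alpha\in\Z[G/N]$ to $c\in N$. The field with two elements
is $\F_2$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Examples}

We go through the hypotheses of the Main Theorem in turn.

\smallskip\noindent{\bf
The group $G$ is free solvable.}
Assertion 1) fails for general finitely generated metabelian groups. In the
central product of two quaternion groups of order eight, each factor is
two-generated and verbally closed, but is not a retract \cite{KM18}.

\smallskip\noindent{\bf
The abelian rank is at most $l+1$ in assertion 1).}
This bound is sharp by assertion 3). Here is the subgroup in question.
Put $n=l+1$, and let $G$ be the free metabelian group of rank $4n+3=4l+7$ with
basis
$$
x,\quad x_1,\dots,x_n,\quad y_2,\dots,y_n,\quad z_0,\dots,z_{2n+2}.
$$
We regard $\Lambda=\Z[G/G']$ as the ring of Laurent polynomials in the same
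letters. Put
$$
p=\prod_{i=0}^n\bigl(1+(x-1)z_i^2\bigr),
\qquad
q=1+(x^3-x)z_0^2,
$$
and consider the following ideals of $\Lambda$:
$$
P=(p,\ x+1),
\qquad
Q=(q,\ 2,\ x_1-z_1,\ \dots,\ x_n-z_n),
\qquad
J=PQ.
$$
The ideal $J$ is generated by the $2n+4$ products of the listed generators of
$P$ and $Q$. One of these products is $pq$; call the others
$a_0,\dots,a_{2n+2}$. Define $b\in\Lambda$ by
$$
pq=1+(x-1)b.
$$
The subgroup $H$ is generated by the $l+2$ elements $x,h_1,\dots,h_n$, where
\begin{equation}\label{EqGen}
\begin{aligned}
h_1&=x_1\,[x_1,x]^{b}\,\prod_{i=2}^n[y_i,x]^{-y_i}\,
      \prod_{j=0}^{2n+2}[z_j,x]^{a_j},\\
h_i&=x_i\,[x_i,x]^{b}\,[y_i,x]\qquad(i=2,\dots,n).
\end{aligned}
\end{equation}

Informally, the example works as follows. A retraction onto $H$ would replace
the letters $y_i$ and $z_j$ by monomials in $x,x_1,\dots,x_n$, and would turn
$J$ into the unit ideal. This never happens: the generators of $J$ always keep
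a common zero. But the common zeros move when the monomials change, and $l$
given equations can be solved in $H$ as soon as these zeros avoid a certain
hypersurface.

\smallskip\noindent{\bf
The derived length is two in assertion 3).}
We do not know whether free solvable groups of each derived length $d\ge3$
contain similar examples. By the Main Theorem, such a subgroup must have
abelian rank at least three and must become a retract modulo $G^{(d-1)}$.

\smallskip\noindent{\bf
The rank is at least $4l+7$ in assertion 3).}
We have not tried to minimise this number.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of the Main Theorem}

We begin with a standard reformulation.

\begin{Lemma}\label{LemFix}
A subgroup $H$ of a free solvable group $G$ of finite rank is $l$-verbally
closed if and only if any $l$ elements of $H$ are simultaneously fixed by some
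homomorphism $G\to H$.
\end{Lemma}

\begin{proof}
Express given elements $h_1,\dots,h_l\in H$ as words $w_1,\dots,w_l$ in a basis
of $G$. The basis is a solution of the system $\{w_i=h_i\}$. If this system has
a solution in $H$, then sending the basis to that solution defines the required
homomorphism. Conversely, a homomorphism $G\to H$ fixing the right-hand sides
of a system takes its solutions in $G$ to solutions in $H$.
\end{proof}

Two consequences are immediate for an $l$-verbally closed subgroup $H$. Its
image in each $G/G^{(i)}$ is again $l$-verbally closed, and $H\cap G'=H'$.
Thus $H/H'$ is free abelian, and its rank is the abelian rank of $H$.

If $d=1$, then a verbally closed subgroup is a pure subgroup of $\Z^r$ and
hence a direct summand, so assertion 1) holds.

From now on, $d\ge2$. Put
$$
N=G^{(d-1)},\qquad\Gamma=G/N,
$$
and denote images in $\Gamma$ by a bar. We need three classical facts.

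\begin{itemize}
\item[a)]
\emph{The free solvable group $\Gamma$ is residually a finite $p$-group for
every prime $p$} \cite{Gru57}. Hence roots in $\Gamma$ are unique, and $\Gamma$
is torsion-free. Moreover, for any subgroup of $\Gamma$, the augmentation ideal
$I$ of its integral group ring satisfies $\bigcap_j I^j=0$. Indeed, this is
true for a finite $p$-group, where some power of $I$ consists of multiples
of~$p$.

\item[b)]
\emph{The integral group ring of any subgroup of $\Gamma$ is a left and right
Ore domain}, because such a subgroup has a finite normal series with
torsion-free abelian factors (see \cite[Chapter 13]{Pas77}).

\item[c)]
Let $\partial=(\partial_t)_t\colon G\to(\Z\Gamma)^r$ be the vector of right Fox
derivatives \cite{Fox53}, where $t$ runs over a basis of $G$. It sends this
basis to the standard basis and satisfies
$\partial(gh)=\partial(g)\bar h+\partial(h)$.
\emph{The restriction of $\partial$ to $N$ is an embedding of right
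$\Z\Gamma$-modules} \cite{Mag39}. In particular, by b), the module $N$ is
torsion-free. We also have
\begin{equation}\label{EqFox}
\sum_t(\bar t-1)\,\partial_t(g)=\bar g-1\qquad\hbox{for all $g\in G$.}
\end{equation}
\end{itemize}

The next lemma is our substitute for Lee words.

\begin{Lemma}\label{LemPack}
Let $1\ne c\in N$ and $g_1,\dots,g_s\in G$. Then there is a nontrivial element
$c'\in N\cap\gp{c,g_1,\dots,g_s}$ such that every endomorphism of $G$ fixing
$c'$ fixes $c$, and fixes each $g_i$ modulo $N$.
\end{Lemma}

\begin{proof}
It is enough to treat one element $g_1$, because the construction can then be
repeated with $c'$ and $g_2$, and so on. Put $g=\bar g_1$. If $g=1$, take
$c'=c$. Suppose that $g\ne1$.

Choose a nonzero coordinate $\beta=\partial_t(c)$ of $\partial(c)$. By a),
$\Gamma$ has a normal subgroup $K$ of some finite index $m$ such that the
elements of the support of $\beta$ lie in distinct cosets of $K$. Put
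$$
c'=c^{(1-g^m)(2-g^m)}.
$$
This element lies in $N\cap\gp{c,g_1}$ and is nontrivial by b) and c).

Let an endomorphism $\phi$ fix $c'$, and put $u=\overline{\phi(g_1)}$. Then
\begin{equation}\label{EqPack}
\phi(c)^{(1-u^m)(2-u^m)}=c^{(1-g^m)(2-g^m)}.
\end{equation}
Take an element $e$ of the support of $\beta$, with coefficient $\nu\ne0$.
Apply $\partial_t$ to (\ref{EqPack}), keep only the terms lying in the coset
$eK$, and multiply by $e^{-1}$ on the left. Since $u^m$ and $g^m$ belong to
$K$, the result has the form
$$
\gamma\,(1-v)(2-v)=\nu\,(2-3g^m+g^{2m}),
\qquad\hbox{where $v=u^m$ and $\gamma\in\Z K$.}
$$
The right-hand side is nonzero, so $v\ne1$, and $v$ has infinite order.

On each left coset of $\gp v$, the coefficients of the left-hand side add up to
zero. The elements $1,g^m,g^{2m}$ are distinct, and no nonempty proper subset
of $\{2,-3,1\}$ has zero sum. Hence these three elements lie in the same coset,
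i.e. $g^m=v^j$ for some integer $j\ne0$. Keeping only the terms lying in
$\gp v$, we obtain an identity of Laurent polynomials
$$
\gamma_0(v)\,(1-v)(2-v)=\nu\,(1-v^j)(2-v^j).
$$
The substitution $v=2$ shows that $j=1$. Thus $u^m=g^m$, and $u=g$ by the
uniqueness of roots. Now (\ref{EqPack}) gives $\phi(c)=c$, since the module $N$
is torsion-free.
\end{proof}

We must also know how many elements of $N$ have to be fixed. The following
estimate is an analogue of a bound of Cochran, Orr, and Teichner \cite{COT03}
for the ranks of higher-order Alexander modules.

\begin{Lemma}\label{LemRank}
Let $H$ be a verbally closed subgroup of $G$ of abelian rank $k\ge1$. Then any
$k$ elements of the $\Z\bar H$-module $H\cap N$ are linearly dependent.
\end{Lemma}

\begin{proof}
Let $R=\Z\bar H$, let $I$ be its augmentation ideal, and let $D$ be its skew
field of fractions. The module $(\Z\Gamma)^r$ is free over $R$. Let $\Omega$ be
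its $R$-submodule generated by $\partial(H)$. Choose $g_1,\dots,g_k\in H$ whose
images form a basis of $H/H'$. The map $H\to\Omega/\Omega I$ induced by
$\partial$ is a homomorphism to an abelian group, so
\begin{equation}\label{EqOmega}
\Omega=\partial(g_1)R+\dots+\partial(g_k)R+\Omega I.
\end{equation}

We claim that $\Omega$ lies in the $D$-span of the vectors $\partial(g_i)$.
Suppose that $\omega\in\Omega$ does not. The vectors $\omega$ and
$\partial(g_i)$ lie in a free direct summand of $(\Z\Gamma)^r$ of finite rank.
On the $D$-span of this summand, take a linear functional vanishing at all the
$\partial(g_i)$ but not at $\omega$. Clear its denominators on the left and
extend it by zero to a complementary summand. We get an $R$-linear map
$f\colon(\Z\Gamma)^r\to R$ with $f(\omega)\ne0$. By (\ref{EqOmega}),
$f(\Omega)=f(\Omega)I$. Therefore $f(\Omega)\subseteq\bigcap_jI^j=0$, a
contradiction.

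So any $k+1$ elements of $\Omega$ are linearly dependent over $D$, and hence
over $R$. Given $c_1,\dots,c_k\in H\cap N$, take a nontrivial relation
$$
\partial(g_1)\alpha_0+\partial(c_1)\alpha_1+\dots+\partial(c_k)\alpha_k=0,
\qquad\alpha_i\in R.
$$
Identity (\ref{EqFox}) turns it into $(\bar g_1-1)\alpha_0=0$. Since
$g_1\notin G'$, we get $\alpha_0=0$. By c), what remains is a nontrivial
relation between $c_1,\dots,c_k$.
\end{proof}

Now we prove assertion 1) by induction on $d$. Let $H$ be $l$-verbally closed,
of abelian rank $k\le l+1$. If $k=0$, then $H=H'$ and $H$ is trivial, so assume
that $k\ge1$. The subgroup $\bar H$ is $l$-verbally closed in $\Gamma$ and has
the same abelian rank. By induction, it is a retract of $\Gamma$. In
particular, it is generated by the images of finitely many elements
$g_1,\dots,g_s\in H$.

Put $L=H\cap N$. If $L$ is trivial, then the composition
$G\to\Gamma\to\bar H\simeq H$ is a retraction. Otherwise, let $c_1,\dots,c_j$
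be a maximal linearly independent family in the $\Z\bar H$-module $L$. By
Lemma~\ref{LemRank}, $1\le j\le k-1\le l$. Let $c_1'\in H$ be the element
obtained from $c_1$ and $g_1,\dots,g_s$ by Lemma~\ref{LemPack}. By
Lemma~\ref{LemFix}, some homomorphism $\phi\colon G\to H$ fixes
$c_1',c_2,\dots,c_j$.

Then $\phi$ fixes all of $c_1,\dots,c_j$ and induces the identity on
$\bar H\simeq H/L$. Consequently, its restriction to $L$ is an endomorphism of
this $\Z\bar H$-module. For each $c\in L$, there is a nonzero
$\alpha\in\Z\bar H$ such that $c^\alpha$ lies in the submodule generated by the
$c_i$. So $\phi(c)^\alpha=c^\alpha$, and $\phi(c)=c$. Thus $\phi$ is the
identity both on $L$ and on $H/L$. Therefore $\phi|_H$ is an automorphism of
$H$, and $(\phi|_H)^{-1}\circ\phi$ is a retraction of $G$ onto $H$.

\medskip

To prove assertion 2), let $H$ be any verbally closed subgroup. If its abelian
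rank is at most one, then $\bar H$ is a retract of $\Gamma$ by assertion 1).
Otherwise, $H$ contains two elements which are linearly independent modulo
$G'$. By a theorem of Baumslag \cite{Bau63}, such elements generate a free
solvable group of rank two and derived length $d$. Hence $H\cap N$ contains a
nontrivial element~$c$.

Take any $g_1,\dots,g_s\in H$, and let $c'\in H$ be given by
Lemma~\ref{LemPack}. A homomorphism $G\to H$ fixing $c'$ induces a homomorphism
$\Gamma\to\bar H$ fixing $\bar g_1,\dots,\bar g_s$. So $\bar H$ is $s$-verbally
closed in $\Gamma$ for every $s$, and it is a retract by assertion 1).

\medskip

It remains to prove assertion 3). We may assume that $r=4l+7$. Indeed, the free
metabelian group of this rank is a retract of any free metabelian group of
larger rank. So an $l$-verbally closed subgroup of the smaller group is
$l$-verbally closed in the larger one, while a retraction of the larger group
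onto this subgroup would restrict to a retraction of the smaller one.

Let $G$, $H$, $\Lambda$, and $J=PQ$ be as in Section 2, so that $N=G'$ and
$\Z\Gamma=\Lambda$. Since $h_i\equiv x_i$ modulo $G'$, the abelian rank of $H$
is $n+1=l+2$. Put
$$
M=\gp{x,x_1,\dots,x_n}\subseteq G,
\qquad
A=\Z[M/M']=\Z[x^{\pm1},x_1^{\pm1},\dots,x_n^{\pm1}]\subseteq\Lambda.
$$
The group $M$ is free metabelian of rank $l+2$. A \emph{specialisation} is a
ring homomorphism $\rho\colon\Lambda\to A$ which is the identity on $A$ and
sends each $y_i$ and each $z_j$ to a monomial, i.e. to an element of $M/M'$.
The ideal $\rho(J)=\rho(P)\rho(Q)$ of $A$ does not depend on the images of the
letters $y_i$.

\begin{Lemma}\label{LemIdeal}
For every specialisation $\rho$, the ideal $\rho(J)$ is proper. For every
$f\in A\setminus2A$, the images of the letters $z_j$ can be chosen so that
$\rho(J)+fA=A$.
\end{Lemma}

\begin{proof}
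Suppose first that, for some $i\le n$, the monomial $\rho(z_i)$ is not a power
of $x$. Then one of $x_1,\dots,x_n$ occurs in it with a nonzero exponent, so
there is a ring homomorphism $A\to\mathbb C$ sending $x$ to $-1$ and
$\rho(z_i)^2$ to $1/2$. It kills both $x+1$ and $\rho(p)$. Hence $\rho(P)$ is
proper, and so is $\rho(J)$.

Now suppose that $\rho(z_i)=x^{m_i}$ for $i=0,\dots,n$. Modulo $x+1$, each
factor of $\rho(p)$ equals $-1$. So $\rho(P)=A$, and
\begin{equation}\label{EqQuot}
A/\rho(J)=A/\rho(Q)\simeq
\F_2[x^{\pm1}]\big/\bigl(1+x^{2m_0+1}+x^{2m_0+3}\bigr),
\end{equation}
where $x_i$ is mapped to $x^{m_i}$. The three exponents in this trinomial are
distinct, so it is not a unit, and the ring (\ref{EqQuot}) is nonzero. This
proves the first statement.

Given $f\notin2A$, choose $m_1,\dots,m_n$ so that the substitution
$x_i=x^{m_i}$ takes distinct monomials of $f$ to distinct powers of $x$. The
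image $\tilde f$ of $f$ in $\F_2[x^{\pm1}]$ is then nonzero. It has finitely
many nonzero roots $\xi$ in the algebraic closure of $\F_2$, and each has odd
multiplicative order. Choose $m_0$ so that $2m_0+1$ is divisible by all these
orders. At each such root,
$$
1+\xi^{2m_0+1}+\xi^{2m_0+3}=\xi^2\ne0.
$$
Thus $\tilde f$ is coprime to the trinomial, and $f$ is invertible in the ring
(\ref{EqQuot}).
\end{proof}

Let $B$ be the matrix over $\Lambda$ with entries $\partial_t(h_i)$. Its rows
are indexed by $i=1,\dots,n$, and its columns by the basis letters $t\ne x$.
For such a letter, $\partial_t[t,x]=x-1$. So (\ref{EqGen}) shows that the
columns of $B$ indexed by $x_i$, $y_i$, and $z_j$ are, respectively,
\begin{equation}\label{EqCols}
pq\,e_i,\qquad (x-1)(e_i-y_ie_1),\qquad (x-1)a_je_1,
\end{equation}
where $e_1,\dots,e_n$ are the standard basis columns.

\begin{Lemma}\label{LemMatrix}
For every specialisation $\rho$, the columns of $\rho(B)$ generate a proper
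submodule of $A^n$. For every $l\times n$ matrix $V$ over $A$, there are a
specialisation $\rho$ and a matrix $C$ over $A$ such that $V\rho(B)C=V$.
\end{Lemma}

\begin{proof}
Let $U\subseteq A^n$ be the submodule generated by the columns of $\rho(B)$,
and define a surjective linear map $\kappa\colon A^n\to A$ by
$$
\kappa(u)=u_1+\rho(y_2)u_2+\dots+\rho(y_n)u_n.
$$
By (\ref{EqCols}), $\kappa(U)\subseteq\rho(J)$ and $\rho(pq)A^n\subseteq U$.
Since $1=\rho(pq)-(x-1)\rho(b)$, a vector $u$ lies in $U$ whenever $(x-1)u$
does. Hence $U$ contains $\rho(J)e_1$ and the vectors $e_i-\rho(y_i)e_1$, which
generate the kernel of $\kappa$. So $\kappa$ induces an isomorphism
$$
A^n/U\simeq A/\rho(J),
$$
and the first statement follows from Lemma~\ref{LemIdeal}.

Since $l<n$ and $A$ is a commutative domain, there is a nonzero $u\in A^n$ with
$Vu=0$. After dividing by a power of two, we may assume that $u\notin2A^n$.
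Choose the images of $y_2,\dots,y_n$ to be powers of $x$ so far apart that no
two of the polynomials $u_1,\rho(y_2)u_2,\dots,\rho(y_n)u_n$ share a monomial.
Then $\kappa(u)\notin2A$. By Lemma~\ref{LemIdeal}, the images of the $z_j$ can
now be chosen so that $\rho(J)+\kappa(u)A=A$, i.e. $U+uA=A^n$. Therefore the
identity matrix of size $n$ can be written as $\rho(B)C+u\lambda$ for some
matrix $C$ and some row $\lambda$. Multiplying by $V$ on the left gives
$V=V\rho(B)C$.
\end{proof}

Let us return to the groups. Suppose that a homomorphism $\psi_0\colon G\to M$
induces a specialisation $\rho$. Define $\psi\colon G\to M$ on the basis by
$\psi(t)=\psi_0(t)\mu_t$, where $\mu_t\in M'$. Induction on the length of a
word shows that
\begin{equation}\label{EqVar}
\psi(w)=\psi_0(w)\prod_t\mu_t^{\,\rho(\partial_t(w))}
\qquad\hbox{for all $w\in G$.}
\end{equation}
The same formula holds for homomorphisms $M\to M$. When we apply matrices over
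$A$ to columns of elements of the $A$-module $M'$, we write this module
additively.

Let $\iota\colon M\to H$ be the epimorphism with $\iota(x)=x$ and
$\iota(x_i)=h_i$. We claim that
\begin{center}
\sl any $w_1,\dots,w_l\in M$ are fixed by $\psi\circ\iota$ for a suitable
homomorphism $\psi\colon G\to M$.
\end{center}
Apply Lemma~\ref{LemMatrix} to the matrix $V$ whose $j$th row is
$(\partial_{x_1}(w_j),\dots,\partial_{x_n}(w_j))$, obtaining $\rho$ and $C$.
Let $\psi_0\colon G\to M$ be a homomorphism which is the identity on $M$ and
induces $\rho$. Then $\psi_0(h_i)=x_i\delta_i$ for some column
$\delta=(\delta_i)$ of elements of $M'$. Define $\psi$ as above, taking
$\mu_x$ trivial and the column $(\mu_t)_{t\ne x}$ equal to $-C\delta$.
By (\ref{EqVar}),
$$
\psi(\iota(x))=x,
\qquad
\psi(\iota(x_i))=x_i\delta_i',
\qquad\hbox{where $\delta'=\delta-\rho(B)C\delta$.}
$$
Now use (\ref{EqVar}) again, to compare $\psi\circ\iota$ with the identity map
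of $M$. It says that $\psi(\iota(w_j))$ is the product of $w_j$ and the $j$th
entry of the column $V\delta'$. But $V\delta'=(V-V\rho(B)C)\delta=0$, and the
claim follows.

The claim shows that $\iota$ has trivial kernel, so $H\simeq M$ is free
metabelian of rank $l+2$. It also shows that any $l$ elements $\iota(w_j)$ of
$H$ are fixed by a homomorphism $\iota\circ\psi\colon G\to H$. By
Lemma~\ref{LemFix}, $H$ is $l$-verbally closed.

Finally, suppose that $H$ is a retract. Composing a retraction with
$\iota^{-1}$, we get a homomorphism $\psi\colon G\to M$ such that $\psi(x)=x$
and $\psi(h_i)=x_i$. Since $h_i\equiv x_i$ modulo $G'$, it induces a
specialisation $\rho$. The chain rule for Fox derivatives gives, for
$1\le i,j\le n$,
$$
\partial_{x_j}(x_i)=\partial_{x_j}(\psi(h_i))
=\sum_t\rho(\partial_t(h_i))\,\partial_{x_j}(\psi(t)).
$$
The term with $t=x$ vanishes, because $\psi(x)=x$. Hence $\rho(B)$ has a right
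inverse, and its columns generate $A^n$. This contradicts
Lemma~\ref{LemMatrix}, and the theorem is proved.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
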